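\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}
\newtheorem{rk}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Locked and separating fronts]{Locked and separating fronts in cooperative systems with several free boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\em Mathematics Subject Classification.} 35K51, 35R35, 35R09, 92D25.}
\thanks{{\em Key words and phrases: cooperative system, free boundary, semi-wave, terrace, spreading speed.}}

\begin{abstract}
We determine the spreading speeds of cooperative systems in which each of $m$ species invades through its own free boundary. The species split into groups, each moving at the speed of a semi-wave into the territory of the groups ahead of it, and these speeds do not depend on the initial data. For local diffusion with radial symmetry we locate the fronts up to $O(\log t)$. For fully coupled systems we also prove convergence to every semi-wave whose speed is not shared by another. For nonlocal diffusion we find the speeds, finite or infinite, which Li and Wang had left open for two mutualists. For two species, four semi-wave speeds decide whether the fronts separate or travel together.
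\end{abstract}

\maketitle

\section{Introduction}

We study how fast $m$ cooperating species invade an empty habitat when every species has a front of its own. For radially symmetric populations in $\R^N$, $N\ge1$, the model is
\[
{\bf(P)}\qquad
\begin{cases}
\partial_tu_i=d_i\Delta u_i+f_i(u), & 0\le r<s_i(t),\ t>0,\\
\partial_ru_i(0,t)=0,\quad u_i(r,t)=0, & r\ge s_i(t),\ t>0,\\
s_i'(t)=-\mu_i\,\partial_ru_i(s_i(t),t), & t>0.
\end{cases}
\]
Here $r=|x|$, $i\in I=\{1,\dots,m\}$, $u=(u_1,\dots,u_m)$ and $d_i,\mu_i>0$. Inequalities between vectors are componentwise, and $\ll$ means strict inequality in each component. We fix $M\gg0$ and assume that $f\in C^2([0,M];\R^m)$, $f(0)=0$, $f(M)\le0$, and:
\begin{itemize}
\item[\bf(F1)] For $j\ne i$ we have $\partial_jf_i\ge0$. Either $\partial_jf_i\equiv0$, or $\partial_jf_i(u)>0$ whenever $u_i>0$ and $u\ll M$.
\item[\bf(F2)] For each $S\subset I$, at most one $u\in[0,M]$ satisfies $f_i(u)=0<u_i$ for $i\in S$ and $u_i=0$ for $i\notin S$. If there is one, we denote it by $p^S$ and call $S$ \emph{viable}. We then require that $p^S\ll M$ and that the eigenvalues of $A^S=(\partial_jf_i(p^S))_{i,j\in S}$ have negative real parts.
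\item[\bf(F3)] $f'(0)\nu\gg0$ for some $\nu\gg0$.
\end{itemize}
The main example is Lotka--Volterra mutualism,
\[
f_i=u_i\Big(a_i-u_i+\sum_{j\ne i}b_{ij}u_j\Big),\qquad a_i>0,\ b_{ij}\ge0,
\]
where $(b_{ij})$ has spectral radius less than $1$ and $M$ is any large multiple of $p^I$. Two further examples, with $\{i,j\}=\{1,2\}$ and positive coefficients, are saturating mutualism $f_i=r_iu_i(a_i-u_i-u_i/(1+b_iu_j))$ and the West Nile virus model $f_i=a_i(M_i-u_i)u_j-b_iu_i$ with $a_1a_2M_1M_2>b_1b_2$. In all three, stability follows from $A^Sp^S\ll0$.

By a solution we mean a global classical solution with $0<u_i\le M_i$ for $r<s_i(t)$ and $s_i(0)\in(0,\infty)$. The fixed point argument that produces such solutions is written out for two species in \cite{GW,DW}, and nothing below depends on it. A solution is \emph{spreading} if $s_i(t)\to\infty$ for every $i$. This is the case when all $s_i(0)$ are large (Remark \ref{rk:spread}).

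For one species the speed is that of a semi-wave \cite{DL,DMZ}. Semi-waves also give the speed for cooperative systems whose components share one free boundary \cite{WND,DN}. For mutualists with separate fronts, Zhang and Wang \cite{ZW} estimated the speeds in the case of local diffusion. For nonlocal diffusion, Li and Wang \cite{LW} obtained upper and lower bounds that do not match. They stated the determination of the speeds as an open problem, and conjectured that the two species spread at different speeds, possibly one finite and one infinite. As far as we know, the exact speeds have not been found for either kind of diffusion.

Our starting point is a result of Du and Wu on two \emph{competitors} with separate fronts.

\smallskip\noindent
{\bf Theorem A.} (Theorem 1 of \cite{DW}) {\it In the weak-strong Lotka--Volterra competition model, let $c^*$ be the semi-wave speed, found in \cite{DWZ}, of the stronger species in the territory of the weaker one. Let $s^*$ be the speed of the weaker species alone. If $c^*<s^*$, then for suitable initial data the two fronts have the speeds $c^*$ and $s^*$.}
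\smallskip

The idea behind Theorem A is that the trailing front sees the leading species as a native. Perturbed semi-waves of different speeds can therefore be joined along a plateau into a single barrier. We use this idea for {\bf(P)}. The new difficulty is that cooperating fronts may hold on to one another, so neither the order of the fronts nor the waves to be joined are known in advance.

Let $S\subsetneq T$ be viable. A \emph{semi-wave from $p^T$ to $p^S$} with speed $c>0$ is a continuous nonincreasing $\Phi:\R\to[0,M]$, together with fronts $\ell_i$, such that
\begin{equation}\label{sw}
\begin{cases}
d_i\Phi_i''+c\Phi_i'+f_i(\Phi)=0\ \text{ for }y<\ell_i,\qquad \Phi_i=0\ \text{ for }y\ge\ell_i,\\
-\mu_i\Phi_i'(\ell_i-)=c\ \text{ for }i\in T\setminus S,\qquad \Phi(-\infty)=p^T,\quad\Phi(\infty)=p^S.
\end{cases}
\end{equation}
Here $\ell_i\in\R$ for $i\in T\setminus S$, $\ell_i=\infty$ for $i\in S$, and $\ell_i=-\infty$ for $i\notin T$. A \emph{terrace over $B$} is a chain of viable sets $B=S_0\subsetneq S_1\subsetneq\dots\subsetneq S_n=I$ with semi-waves $\Phi^k$ from $p^{S_k}$ to $p^{S_{k-1}}$, whose speeds satisfy $\kappa_1\ge\dots\ge\kappa_n>0$. We write $\ell_i^k$ for the fronts of $\Phi^k$ and put
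\[
c_i=\kappa_k\quad\text{for }i\in S_k\setminus S_{k-1}.
\]

\begin{thm}\label{t1}
Assume {\bf(F1)}--{\bf(F3)}. Then a terrace over $\emptyset$ exists. For any such terrace and any spreading solution of {\bf(P)},
\[
s_i(t)=c_it+O(\log t)\quad\text{as }t\to\infty,\qquad i\in I.
\]
Moreover, there is $C>0$ such that for large $t$ and $1\le k\le n$,
\[
|u(r,t)-p^{S_k}|\le Ct^{-2}\quad\text{if }\ \kappa_{k+1}t+C\log t\le r\le\kappa_kt-C\log t,
\]
where for $k=n$ the lower bound on $r$ is replaced by $0$.
\end{thm}

Thus the speeds exist and do not depend on the initial data. For $N\ge2$ a logarithmic term is present already when $m=1$ \cite{DMZ}. The next theorem shows that the fronts within a group lock at fixed distances.

\begin{thm}\label{t2}
Assume also that $\partial_jf_i\not\equiv0$ for all $j\ne i$. Let $\kappa_k$ differ from the other speeds of the terrace. Then for every spreading solution of {\bf(P)} there is a function $\xi(t)$ such that, for $i\in S_k\setminus S_{k-1}$ and small $\eta>0$,
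\[
s_i(t)-\xi(t)\to\ell_i^k,\qquad s_i'(t)\to\kappa_k,\qquad
\max_{|r-\kappa_kt|\le\eta t}|u(r,t)-\Phi^k(r-\xi(t))|\to0
\]
as $t\to\infty$. If $N=1$, then $\xi(t)-\kappa_kt$ has a finite limit.
\end{thm}

We turn to nonlocal diffusion and consider
\[
{\bf(Q)}\quad
\begin{cases}
\partial_tu_i=d_i\int_0^{s_i(t)}J_i(x-y)u_i(y,t)\,dy-d_i\vartheta_i(x)u_i+f_i(u), & 0\le x<s_i(t),\\
u_i(x,t)=0, & x\ge s_i(t),\\
s_i'(t)=\mu_i\int_0^{s_i(t)}\bar J_i(s_i(t)-x)u_i(x,t)\,dx .
\end{cases}
\]
Each $J_i$ is continuous, bounded, even and nonnegative, with $J_i(0)>0$ and $\int J_i=1$, and $\bar J_i(z)=\int_z^\infty J_i$. The fixed end may be hostile, $\vartheta_i\equiv1$, or reflecting, $\vartheta_i(x)=\int_0^\infty J_i(x-y)\,dy$. Solutions are continuous, are $C^1$ in $t$ behind the fronts, and satisfy the same bounds as above. Nonlocal semi-waves are defined by \eqref{sw}, with $\Phi_i''$ replaced by $J_i*\Phi_i-\Phi_i$ and $-\Phi_i'(\ell_i-)$ replaced by $\int_0^\infty\bar J_i(z)\Phi_i(\ell_i-z)\,dz$. Let
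\[
B_0=\Big\{i:\int_0^\infty\bar J_i=\infty\Big\}
\]
be the set of species whose kernel has no first moment. For $m=1$ this condition is known to characterize infinite speed \cite{DLZ}.

\begin{thm}\label{t3}
Assume {\bf(F1)}, {\bf(F2)} and $\partial_if_i(0)>0$ for all $i$. Every spreading solution of {\bf(Q)} satisfies $s_i(t)/t\to\infty$ for $i\in B_0$. If $B_0\ne I$, then a nonlocal terrace over $B_0$ exists, and for any such terrace $s_i(t)/t\to c_i$ for $i\notin B_0$.
\end{thm}

For two species the terrace can be identified. With $\{i,j\}=\{1,2\}$, let $\sigma_i$ be the speed of a semi-wave from $p^{\{i\}}$ to $0$, and let $\gamma_i$ be the speed of a semi-wave from $p^I$ to $p^{\{j\}}$. These are the speeds of species $i$ alone and in the territory of its partner.

\begin{cor}\label{c1}
Let $m=2$. Assume {\bf(F1)}, {\bf(F2)}, $\partial_if_i(0)>0$, and $\partial_jf_i\not\equiv0$ for $j\ne i$. For {\bf(P)}, and for {\bf(Q)} with $B_0=\emptyset$, the numbers $\sigma_i,\gamma_i$ are well defined and $\sigma_i<\gamma_i$. The speeds of every spreading solution are as follows.
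\begin{itemize}
\item[(i)] If $\sigma_1\ge\gamma_2$, then $(c_1,c_2)=(\sigma_1,\gamma_2)$.
\item[(ii)] If $\sigma_2\ge\gamma_1$, then $(c_1,c_2)=(\gamma_1,\sigma_2)$.
\item[(iii)] Otherwise there is a semi-wave from $p^I$ to $0$, its speed $c$ satisfies $\max\{\sigma_1,\sigma_2\}<c\le\min\{\gamma_1,\gamma_2\}$, and $c_1=c_2=c$. For {\bf(P)}, $s_1(t)-s_2(t)$ converges.
\end{itemize}
For {\bf(Q)} with $B_0=\{1\}$, the speeds are $\infty$ and $\gamma_2$.
\end{cor}

So finite speeds differ, as conjectured in \cite{LW}, exactly when $\sigma_1>\gamma_2$ or $\sigma_2>\gamma_1$. They are equal, for example, in the whole range $\sigma_2\le\sigma_1<\gamma_2$, and the pair is then faster than either species alone. We do not prove convergence of profiles for {\bf(Q)}, or for {\bf(P)} when two semi-waves of the terrace have the same speed.

Some further references belong to the background of this work. The other regimes of the competition model are treated in \cite{DW2}. For terraces in Cauchy problems see \cite{FM,DGM}, and for cooperative Cauchy problems with several speeds see \cite{LWL,ILN}. Besides the idea of \cite{DW}, we borrow three tools. We find the terrace by adding a slowly increasing drift, a version of Dafermos' self-similar viscosity method for Riemann problems \cite{Daf}. We perturb each wave in the manner of Fife and McLeod \cite{FM}. The proof of Theorem \ref{t2} uses squeezing, as in Chen \cite{Chen}.

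Sections 2, 3 and 4 prove the three theorems in turn. The appendix contains the comparison principle and the proof of Corollary \ref{c1}.

\section{Proof of Theorem \ref{t1}}

After multiplying $\nu$ by a small constant, we have $\nu\le M$ and, for some $\omega>0$,
\begin{equation}\label{om}
f(\theta\nu)\ge\omega\theta\nu\quad\text{for }0\le\theta\le1 .
\end{equation}
The solutions of $z'=f(z)$ starting from $\nu$ and from $M$ are monotone in time. By {\bf(F2)} they have the same limit $p:=p^I$. Each $p^S$ is a subsolution of this equation, so $p^S\le p$.

Fix $\Lambda>1+\max_i\|\partial_if_i\|_\infty$, so that $h_i(u)=f_i(u)+\Lambda u_i$ is nondecreasing in $u$. For viable $S$, let $\phi^S$ equal $-(A^S)^{-1}\mathbf 1$ on $S$ and $0$ off $S$. Since $A^S$ is stable with nonnegative off-diagonal entries, $\phi_i^S>0$ for $i\in S$. We write $\bar d=\max d_i$ and
\[
\cN_i[W]=\partial_tW_i-d_i\Delta W_i-f_i(W).
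\]

\begin{lemma}\label{l:ex}
For every viable $B\ne I$ there is a terrace over $B$.
\end{lemma}

\begin{proof}
{\bf Step 1:} A small subsolution. Take $\alpha>0$ with $\bar d\alpha^2\le\omega$ and put $y_0=2\pi/(3\alpha)$. Let $\psi=1$ on $(-\infty,-y_0]$, $\psi(y)=\frac13+\frac23\cos\alpha(y+y_0)$ on $[-y_0,0]$, and $\psi=0$ on $[0,\infty)$. On $(-y_0,0)$ we have $\psi''=\alpha^2(\frac13-\psi)$ and $|\psi'|\le2\alpha/3$. Hence for some $c_*>0$, all $i$ and all $b\in[0,c_*]$,
\begin{equation}\label{psi}
d_i\psi''+b\psi'+\omega\psi\ge0\ \text{ a.e. in }(-\infty,0),\qquad-\mu_i\nu_i\psi'(0-)\ge c_* .
\end{equation}

{\bf Step 2:} A problem with drift. For small $\ep>0$ we find a nonincreasing $U$ on $[0,\infty)$ and numbers $\ell_i$ such that
\begin{equation}\label{daf}
\begin{cases}
d_iU_i''+\ep xU_i'+f_i(U)=0\text{ in }(0,\ell_i),\quad U_i(0)=p_i,\quad U_i=p_i^B\text{ on }[\ell_i,\infty),\\
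-\mu_iU_i'(\ell_i-)=\ep\ell_i\ \text{ for }i\notin B,\qquad\ell_i=\ep^{-2}\ \text{ for }i\in B.
\end{cases}
\end{equation}
Put $\ell_*=c_*/\ep$ and $w(x)=\nu\psi(x-\ell_*)$. Let $\mathcal X$ be the set of nonincreasing Lipschitz functions $V$ with $\max\{p^B,w\}\le V\le p$. For $V\in\mathcal X$ and $\ell\ge\ell_*$, let $U_i^\ell$ solve
\[
-d_iU''-\ep xU'+\Lambda U=h_i(V)\ \text{ in }(0,\ell),\qquad U(0)=p_i,\quad U(\ell)=p_i^B.
\]
By \eqref{om}, \eqref{psi} and the maximum principle, $\max\{p_i^B,w_i\}\le U_i^\ell\le p_i$. So the derivative $z=(U_i^\ell)'$ is nonpositive at both ends. It satisfies $-d_iz''-\ep xz'+(\Lambda-\ep)z\le0$, and hence is nonpositive throughout.

For $i\notin B$ let $F_i(\ell)=-\mu_i(U_i^\ell)'(\ell)$. This function is continuous, and $F_i(\ell_*)\ge c_*=\ep\ell_*$ by \eqref{psi}. It is nonincreasing, because for $\tau>0$ the function $U_i^{\ell+\tau}(\cdot+\tau)$ is a subsolution of the problem for $U_i^\ell$ and vanishes at $\ell$. Also $d_i(U_i^\ell)''\ge-\Lambda p_i$, so the mean value theorem on $[\ell-1,\ell]$ gives
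\[
F_i\le C_*:=\max_j\mu_jp_j(1+\Lambda/d_j).
\]
Therefore $F_i(\ell)=\ep\ell$ has exactly one root $\ell_i$, and
\begin{equation}\label{cb}
c_*\le\ep\ell_i\le C_*\qquad(i\notin B).
\end{equation}
For $i\in B$ take $\ell_i=\ep^{-2}$. Let $(\mathcal TV)_i$ be $U_i^{\ell_i}$, extended by $p_i^B$. Then $\mathcal T$ maps $\mathcal X$ to itself. It preserves order, since increasing $V$ increases $U_i^\ell$, hence $F_i$, hence $\ell_i$. The iterates of the constant $p$ decrease, as do their fronts. Their limit solves \eqref{daf} and satisfies \eqref{cb}.

{\bf Step 3:} The limit $\ep\to0$. Pass to a sequence along which $\ep\ell_i$ converges and $\ell_i-\ell_j$ converges in $[-\infty,\infty]$, for all $i,j\notin B$. Put $i$ and $j$ in one class if the last limit is finite, and number the classes from right to left. Let $S_k$ be the union of $B$ and the first $k$ classes. Choose $i_k$ in the $k$-th class and set $\kappa_k=\lim\ep\ell_{i_k}$. Then $\kappa_1\ge\dots\ge\kappa_n\ge c_*$.

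For $x\le2C_*/\ep$ the drift is bounded, so $U_i'$ and $U_i''$ are bounded up to the fronts, uniformly in $\ep$. Along a subsequence, $U(\cdot+\ell_{i_k})$ converges locally uniformly to a nonincreasing $\Phi^k$. It satisfies the equations and front conditions of \eqref{sw} with $c=\kappa_k$, $T=S_k$ and $S=S_{k-1}$.

For $i$ in the $k$-th class, the front condition gives $\Phi_i^k>0$ on $(-\infty,\ell_i^k)$. Thus $U_i(\ell_i-1)$ stays away from $0$. Since $U_i$ is monotone, $\inf\Phi_i^{k'}>0$ for $k'>k$. Also $\Phi^k\ge p^B$. So $\Phi^k(-\infty)$ is positive exactly on $S_k$, and $\Phi^k(\infty)$ is positive exactly on $S_{k-1}$. At either limit $f_i$ vanishes for each positive component $i$. By {\bf(F2)}, the sets $S_k$ are viable and the limits are $p^{S_k}$ and $p^{S_{k-1}}$.
\end{proof}

\begin{lemma}\label{l:sh}
Let $\Phi$ be a semi-wave from $p^T$ to $p^S$, and let $Z$ be the set of $i\in T$ for which $\Phi_i$ is constant.
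\begin{itemize}
\item[(a)] For some $\lambda>0$, $\Phi$ approaches its limits at the rate $O(e^{-\lambda|y|})$, and $\Phi',\Phi''=O(e^{-\lambda|y|})$.
\item[(b)] For $i\in T\setminus Z$, $-\Phi_i'$ has a positive lower bound on each bounded subset of $(-\infty,\ell_i)$.
\item[(c)] For $i\in Z$ we have $\phi_i^S=\phi_i^T$ and $(f'(\Phi)\phi^S)_i=(f'(\Phi)\phi^T)_i=-1$ on $\R$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) On $T$, the function $v=p^T-\Phi$ solves $d_iv_i''+cv_i'+(A(y)v)_i=0$ near $-\infty$. Here $A(y)\to A^T$, and the off-diagonal entries are nonnegative. For small $\lambda$ and large $R$, each $(Ce^{\lambda y}+\theta)\phi^T$ with $\theta\ge0$ is a strict supersolution on $(-\infty,-R]$. Choose $C$ so that $v\le Ce^{\lambda y}\phi^T$ at $-R$. Decreasing $\theta$ to $0$ gives $v\le Ce^{\lambda y}\phi^T$ on the half-line. The argument at $+\infty$ is the same, with $\phi^S$. The equation then bounds the derivatives.

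(b) For $y<\ell_i$, the function $z_i=-\Phi_i'\ge0$ satisfies, a.e.,
\begin{equation}\label{z}
d_iz_i''+cz_i'+\partial_if_i(\Phi)z_i=-\sum_{j\ne i}\partial_jf_i(\Phi)z_j\le0.
\end{equation}
So $z_i>0$ or $z_i\equiv0$. At a finite front, $z_i=c/\mu_i$.

(c) Note that $Z\subset S$. By \eqref{z} and {\bf(F1)}, $\partial_jf_i\equiv0$ for $i\in Z$ and $j\in T\setminus Z$. Hence the rows $i\in Z$ of $(\partial_jf_i(\Phi(y)))_{i,j\in T}$ contain only a constant $Z\times Z$ block $A_Z$. This is a diagonal block of the block triangular matrix $A^T$, so it is invertible. Both $\phi^S$ and $\phi^T$ therefore equal $-A_Z^{-1}\mathbf1$ on $Z$.
\end{proof}

From now on each semi-wave is translated so that its smallest finite front is $2$. Fix a smooth $\chi:\R\to[0,1]$ with $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[1,\infty)$. Define
\[
\Theta=\chi\phi^T+(1-\chi)\phi^S,\qquad\Phi_q^\pm=\Phi\pm q\Theta .
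\]
By Lemma \ref{l:sh}, for small $q>0$ the functions $\Phi_q^\pm$ are nonincreasing with values in $[0,M]$. Their $i$-th component is positive exactly for $y<\ell_i$, and equals $\Phi_i$ near a finite front $\ell_i$.

\begin{lemma}\label{l:bar}
There are $q_0,\delta,K>0$ with the following property. Let $0<q(t)\le q_0$ and $-\delta q\le q'\le0$, and put $W=\Phi^\pm_{q(t)}(r-\xi(t))$. Then $\pm\cN_i[W]\ge q/2$ at all points where $r<\xi+\ell_i$, $r\ge1$ and
\begin{equation}\label{xi}
Kq+\bar d\,\frac{N-1}{r}\le\pm(\xi'-c)\le1 .
\end{equation}
For $N=1$, $r$ may be any real number.
\end{lemma}

\begin{proof}
With $y=r-\xi$ and $b_i=\xi'+d_i(N-1)/r$, Taylor's formula gives
\begin{equation}\label{N}
\pm\cN_i[W]=\pm(b_i-c)|\Phi_i'|+q'\Theta_i-q\big[b_i\Theta_i'+d_i\Theta_i''+(f'(\Phi)\Theta)_i\big]+O(q^2).
\end{equation}
By \eqref{xi}, $b_i$ is bounded and the first term is at least $Kq|\Phi_i'|$. Choose $R$ so large that the bracket is at most $-3/4$ when $|y|\ge R$ and $y<\ell_i$. For $i\in Z$ the bracket is $-1$ for all $y$. In both cases $\pm\cN_i[W]\ge q/2$ if $\delta$ and $q_0$ are small. In the remaining case $|\Phi_i'|$ is bounded below and the other terms are $O(q)$, so a large $K$ suffices.
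\end{proof}

At each finite front we have $-\mu_i\partial_rW_i=c$, while $\pm(\xi'-c)>0$. So $W$ also satisfies the strict front inequality required in Lemma \ref{l:cp}.

\begin{lemma}\label{l:loc}
For a spreading solution, $\limsup_{t\to\infty}\sup_ru_i(r,t)\le p_i$ for all $i$, and $u(\cdot,t)\to p$ locally uniformly.
\end{lemma}

\begin{proof}
The first claim follows by comparison with the solution of $z'=f(z)$, $z(0)=M$.

Let $\varphi$ be the principal Dirichlet eigenfunction of $-\Delta$, with maximum $1$, on a ball so large that the eigenvalue is at most $\omega/(2\bar d)$. By \eqref{om}, $\theta(t)\nu\varphi(x-x_0)$ is a subsolution if $0<\theta\le1$ and $\theta'\le\omega\theta/2$. For each $x_0$ the translated ball eventually lies behind all fronts. Starting with small $\theta$, we get $u(x,t)\ge\nu\varphi(x-x_0)$ for large $t$. Hence any limit of $u(\cdot,\cdot+t_n)$ with $t_n\to\infty$ is an entire solution with values in $[\nu,M]$. Comparison with the ODE, started at arbitrarily early times, shows that it equals $p$.
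\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
A terrace over $\emptyset$ exists by Lemma \ref{l:ex}. Fix any such terrace, and take $q_0,\delta,K,\lambda$ valid for all its semi-waves.

{\bf Step 1:} Joining the waves. Let $\xi_1(t)>\dots>\xi_n(t)>\xi_{n+1}=0$ have large gaps. Put $\zeta_k=(\xi_k+\xi_{k+1})/2$ and $\zeta_0=\infty$, and let
\[
W^k=(\Phi^k)^\pm_{q}(r-\xi_k)\quad(1\le k\le n),\qquad W^{n+1}=p\pm q\phi^I .
\]
Define
\begin{equation}\label{glue}
W^\pm=\begin{cases}
W^k,&\zeta_k+1\le r\le\zeta_{k-1},\\
\chi(r-\zeta_k)W^{k+1}+(1-\chi(r-\zeta_k))W^k,&\zeta_k\le r\le\zeta_k+1,\\
W^{n+1},&r\le\zeta_n .
\end{cases}
\end{equation}
For $i\in S_k\setminus S_{k-1}$, the front of $W_i^\pm$ is $\xi_k+\ell_i^k$.

Suppose that $q$ is as in Lemma \ref{l:bar}, that each $\xi_k$ satisfies \eqref{xi} with $c=\kappa_k$ for $r\ge\zeta_n$, and that all gaps are at least $g$. The plateau $p^{S_k}\pm q\phi^{S_k}$ satisfies $\pm\cN_i\ge q/2$ for $i\in S_k$, as in the proof of that lemma. On $[\zeta_k,\zeta_k+1]$ the components of $W^\pm$ outside $S_k$ vanish. The others differ from the plateau by $O(e^{-\lambda g/2})$, and so do their derivatives $\partial_t,\partial_r,\partial_r^2$. Hence, behind the $i$-th front,
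\begin{equation}\label{gl2}
\pm\cN_i[W^\pm]\ge q/2-Ce^{-\lambda g/2}.
\end{equation}

{\bf Step 2:} Choice of the positions. Take $\theta>0$ with $n\theta\le\min\{1,\kappa_n/2\}$, and $q_1\in(0,q_0]$ with $Kq_1\le\theta/2$. Take $t_0$ with
\[
\delta t_0\ge2,\qquad\lambda\theta t_0\ge4,\qquad\kappa_n\theta t_0\ge8\bar d(N-1).
\]
For $t\ge t_0$ and a large constant $X$, set $q=q_1(t_0/t)^2$, $g_0=\theta t_0\log(t/t_0)$, and
\[
\xi_k^+=\kappa_kt+(n+1-k)(X+g_0),\qquad\xi_k^-=\kappa_kt+(n+1-k)X-kg_0 .
\]
Since $g_0\le\theta t$, all gaps are at least $g=X+g_0$, and $\zeta_n\ge\kappa_nt/4$. We have $g_0'\le\pm((\xi_k^\pm)'-\kappa_k)\le1$. For $r\ge\zeta_n$, both $Kq$ and $\bar d(N-1)/r$ are at most $g_0'/2$. So \eqref{xi} holds. Finally, $e^{-\lambda g/2}\le e^{-\lambda X/2}(t_0/t)^2$. By \eqref{gl2}, for all large $X$ the function $W^+$ is a supersolution and $W^-$ is a subsolution, with strict front inequalities.

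{\bf Step 3:} Comparison. By Lemma \ref{l:loc} there is $t_1$ with $u(\cdot,t_1)\le p+q_1\phi^I$. Enlarge $X$ so that $\zeta_n(t_0)>\max_is_i(t_1)$ for $W^+$. The function $W^-(\cdot,t_0)$ has compact support and is $\ll p$. So there is $t_2$ such that $W^-(\cdot,t_0)\le u(\cdot,t_2)$, with strictly ordered fronts. Lemma \ref{l:cp} gives, for large $t$,
\begin{equation}\label{sand}
W^-(r,t-t_2+t_0)\le u(r,t)\le W^+(r,t-t_1+t_0),
\end{equation}
and the fronts are ordered in the same way. Since $\xi_k^\pm=\kappa_kt+O(\log t)$, this locates the $s_i$. By Lemma \ref{l:sh}(a), $W^\pm=p^{S_k}+O(t^{-2})$ between $\xi^\pm_{k+1}$ and $\xi^\pm_k$, at distance at least $(2/\lambda)\log t$ from both. For $k=n$ this holds down to $r=0$. The second assertion follows.
\end{proof}

\section{Proof of Theorem \ref{t2}}

We first recall two standard bounds. The barrier in \cite[Lemma 2.2]{DL} uses only the boundedness of $u_i$ and $f_i(u)$, and it gives $0<s_i'\le C$ for $t\ge1$. After the change of variable $r-s_i(t)$, parabolic $L^p$ estimates bound $u_i$ in $C^{1+\alpha,(1+\alpha)/2}$ up to the front, uniformly on unit time intervals. In particular $s_i'$ is uniformly H\"older continuous.

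\begin{rk}\label{rk:spread}{\rm
Suppose that the ball in the proof of Lemma \ref{l:loc}, centered at $0$, lies behind all initial fronts. Then $u(0,t)$ stays above a positive vector. If some $s_i$ were bounded, then $s_i'\to0$, and a limit of time translates of $u_i$ would contradict Hopf's lemma. So the solution is spreading.}
\end{rk}

Write $\Phi=\Phi^k$, $c=\kappa_k$, $S=S_{k-1}$, $T=S_k$ and $G=T\setminus S$, and fix $i_0\in G$. Let $D_t=[(c-\eta)t,(c+\eta)t]$ with $\eta$ small. For large $t$, the components outside $T$ vanish on $D_t$, the fronts of $S$ lie to its right, and $s_i(t)=ct+O(\log t)$ for $i\in G$. At the two end points, $u$ is within $O(t^{-2})$ of $p^T$ and $p^S$ respectively.

For small $q>0$, call $(a,b)$ a \emph{$q$-bracket at time $t$} if
\[
\Phi_q^-(r-a)\le u(r,t)\le\Phi_q^+(r-b)\quad\text{for }r\in D_t .
\]
This implies $a+\ell_i\le s_i(t)\le b+\ell_i$ for $i\in G$. A bracket remains one if $q$ or $b$ is increased or $a$ is decreased. Let $w_q(t)$ be the infimum of $b-a$ over all $q$-brackets. By \eqref{sand}, $w_q(t)\le C\log t$ once $t$ is large in terms of $q$, with $C$ independent of $q$. We shall show that $w_q(t)\to0$.

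\smallskip
{\bf Step 1:} Propagation of brackets. Put $\tau_0=\delta^{-1}\log4$ and $K_1=1+(K+1)\tau_0$. Let $q$ be small and let $t\ge t(q)$ be large. Let $(a,b)$ be a $q$-bracket at time $t$ with $b-a\le w_q(t)+q$. Then, for $0\le\tau\le\tau_0$,
\begin{equation}\label{prop}
(a+c\tau-K_1q,\ b+c\tau+K_1q)\ \text{ is a $qe^{-\delta\tau}$-bracket at time }t+\tau .
\end{equation}
To see this, use Lemma \ref{l:bar} with amplitude $qe^{-\delta\tau}$ and positions
\[
a-q+(c-(K+1)q)\tau,\qquad b+q+(c+(K+1)q)\tau .
\]
For large $t$ we have $\bar d(N-1)/r\le q$ in the window, so \eqref{xi} holds. Since $a,b=ct+O(\log t)$, the required order at the end points holds as well, and Lemma \ref{l:cp} applies. In particular,
\begin{equation}\label{grow}
w_q(t+\tau)\le w_q(t)+(2K_1+1)q\qquad(0\le\tau\le\tau_0).
\end{equation}

{\bf Step 2:} Strict comparison. Consider the one-dimensional problem in the moving frame,
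\begin{equation}\label{lim}
\partial_\tau v_i=d_i\partial_y^2v_i+c\partial_yv_i+f_i(v)\ \text{ for }y<\rho_i(\tau),\qquad\rho_i'+c=-\mu_i\partial_yv_i(\rho_i,\tau).
\end{equation}
Here $v_i=0$ for $y\ge\rho_i$, and $\rho_i\equiv\pm\infty$ is allowed. Let $(v,\rho)\le(\bar v,\bar\rho)$ be solutions on $[0,\tau_0]$ with values in $[0,p]$, one of which is $(\Phi,\ell)$. Suppose that $\rho_{i_0}(\tau_0)<\bar\rho_{i_0}(\tau_0)$. We claim that, at time $\tau_0$,
\begin{equation}\label{strict}
v_i<\bar v_i\ \text{ for }y<\bar\rho_i\quad(i\in T),\qquad\rho_i<\bar\rho_i\quad(i\in G).
\end{equation}

By the strong maximum principle, $\bar v_i>0$ for $y<\bar\rho_i$. For $y<\rho_i$, the difference $z=\bar v-v$ satisfies
\[
\partial_\tau z_i-d_i\partial_y^2z_i-c\partial_yz_i+\Lambda z_i\ge g_i:=f_i(\bar v)-f_i\big(\bar v_i,(v_j)_{j\ne i}\big)\ge0 .
\]
By full coupling, $g_i>0$ wherever some $z_j$ with $j\ne i$ is positive. At time $\tau_0$, $z_{i_0}$ is positive on $[\rho_{i_0},\bar\rho_{i_0})$. By the strong maximum principle it is positive on all of $(-\infty,\bar\rho_{i_0})$. For $i\ne i_0$ with $\rho_i>-\infty$, it follows that $g_i(y,\tau_0)>0$ for very negative $y$. The same principle then gives $z_i(\cdot,\tau_0)>0$ for $y<\rho_i$. If two finite fronts met at $\tau_0$, Hopf's lemma would give $\bar\rho_i'(\tau_0)>\rho_i'(\tau_0)$. This is impossible because $\rho_i\le\bar\rho_i$ at earlier times, and \eqref{strict} follows.

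\smallskip
{\bf Step 3:} Contraction. We claim that for each $\ep>0$, all sufficiently small $q$, and all $t$ large in terms of $q$,
\begin{equation}\label{contr}
w_q(t)\ge\ep\quad\Longrightarrow\quad w_q(t+\tau_0)\le w_q(t)-q .
\end{equation}
Choose $R>2+\max_{i\in G}\ell_i$ such that $(2K_1+2)|\Phi_i'(y)|\le\frac34\Theta_i(y)$ for all $i$ and $|y|\ge R-1$. Then for small $q$ and $|y|\ge R$,
\begin{equation}\label{tail}
\Phi_{q/4}^+(y-K_1q)\le\Phi_q^+(y+(K_1+2)q),\qquad
\Phi_{q/4}^-(y+K_1q)\ge\Phi_q^-(y-(K_1+2)q).
\end{equation}

Suppose that \eqref{contr} fails along $q_n\to0$ and $t_n\to\infty$, with $t_n\ge t(q_n)$. Take $q_n$-brackets at time $t_n$ with $\ep\le b_n-a_n\le w_{q_n}(t_n)+q_n$. Along a subsequence, $s_{i_0}(t_n+\tau_0)-c\tau_0-\ell_{i_0}$ is either always at most $b_n-\ep/2$ or always at least $a_n+\ep/2$.

In the first case, a subsequence of $u(y+b_n+c\tau,t_n+\tau)$ converges, together with its fronts, to a solution $(v,\rho)$ of \eqref{lim}. By \eqref{prop} it lies below $(\Phi,\ell)$, and $\rho_{i_0}(\tau_0)<\ell_{i_0}$. By \eqref{strict} and uniform convergence, there is $\gamma>0$ such that for large $n$
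\[
u(y+b_n+c\tau_0,t_n+\tau_0)\le\Phi(y+\gamma)\quad\text{for }|y|\le R .
\]
For $|y|\ge R$ we use \eqref{prop} and \eqref{tail}. It follows that, for large $n$,
\[
\big(a_n+c\tau_0-K_1q_n,\ b_n+c\tau_0-(K_1+2)q_n\big)
\]
is a $q_n$-bracket at time $t_n+\tau_0$. Its width is at most $w_{q_n}(t_n)-q_n$, a contradiction.

In the second case we center at $a_n$. The limit lies above $(\Phi,\ell)$, and \eqref{strict} gives $u(y+a_n+c\tau_0,t_n+\tau_0)\ge\Phi(y-\gamma)$ for $|y|\le R$. The second inequality in \eqref{tail} then allows the left end $a_n+c\tau_0+(K_1+2)q_n$, with the same contradiction.

\smallskip
{\bf Step 4:} Conclusion. By \eqref{grow} and \eqref{contr},
\[
\limsup_{t\to\infty}w_q(t)\le\ep+2(2K_1+1)q
\]
for all sufficiently small $q$. Since $w_q$ is nonincreasing in $q$ and $\ep$ is arbitrary, $w_q(t)\to0$ for every small $q$. With $\xi=s_{i_0}-\ell_{i_0}$, this gives the convergence of the fronts and of the profile. The $C^{1+\alpha}$ bounds then give $s_i'\to-\mu_i\Phi_i'(\ell_i-)=c$.

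Let $N=1$. Take a $q$-bracket $(a,b)$ of width at most $q$ at a large time $t_1$. Use Lemma \ref{l:bar} with $q(t)=qe^{-\delta(t-t_1)}+At^{-2}$, and with positions that start from $a-q$ and $b+q$ and have velocities $c-Kq(t)$ and $c+Kq(t)$. For a large constant $A$, independent of $q$ and $t_1$, the order at the end points of $D_t$ holds for all $t\ge t_1$. By Lemma \ref{l:cp}, the oscillation of $\xi(t)-ct$ on $[t_1,\infty)$ is at most $3q+2K(q/\delta+A/t_1)$. This can be made arbitrarily small, so $\xi(t)-ct$ converges. \qed

\section{Proof of Theorem \ref{t3}}

Choose $\delta_0,\omega>0$ such that $f_i(u)\ge\omega u_i$ whenever $u_i\le\delta_0$. Then \eqref{om} holds with $\nu=\delta_0\mathbf1$. Applying the first paragraph of Section 2 to subsystems shows that every subset of $I$ is viable. In this section
\[
\cN_i[W]=\partial_tW_i-d_i(J_i*W_i-W_i)-f_i(W),
\]
and the right side of a front equation is called the flux.

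Let $\psi(y)=\min\{1,\max\{-y,0\}/L\}$. Integration by parts gives
\[
(J_i*\psi-\psi)(-z)=\frac1L\int_z^{|L-z|}\bar J_i\qquad(z\ge0).
\]
This is nonnegative for $z\le L/2$. It is always at least $-L^{-1}\int_0^L\bar J_i$, which tends to $0$ as $L\to\infty$. Hence, for large $L$,
\begin{equation}\label{ramp}
d_i(J_i*\psi-\psi)+\omega\psi\ge\Gamma_i(L)/L\quad\text{on }(-\infty,0],
\end{equation}
where
\[
\Gamma_i(L)=\min\Big\{\frac{\omega L}4,\ \min_{0\le z\le L/2}\Big(\omega z+d_i\int_z^{L-z}\bar J_i\Big)\Big\}>0 .
\]
For $i\in B_0$ we have $\Gamma_i(L)\to\infty$ as $L\to\infty$.

\begin{lemma}\label{l:nex}
If $B_0\subset B\ne I$, there is a nonlocal terrace over $B$. Every nonlocal semi-wave satisfies $\Phi'(\pm\infty)=0$ and parts {\rm(b)} and {\rm(c)} of Lemma \ref{l:sh}.
\end{lemma}

\begin{proof}
Fix a large $L$. Take $c_*>0$ smaller than each $\Gamma_i(L)$ and each $\mu_i\nu_i\int_0^\infty\bar J_i(z)\psi(-z)\,dz$. Define $\ell_*$, $w$ and $\mathcal X$ as in Lemma \ref{l:ex}, now on all of $\R$. Let $b(x)=\max\{c_*,\ep x\}$, and let $Y(\tau,x)$ be the flow of $Y'=b(Y)$.

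For $V\in\mathcal X$ put $H_i=d_iJ_i*V_i+h_i(V)$. For $\ell_*\le\ell\le\infty$ define
\[
U_i^\ell(x)=\int_0^\infty e^{-(\Lambda+d_i)\tau}\big(H_i\mathbf1_{(-\infty,\ell)}\big)(Y(\tau,x))\,d\tau .
\]
This solves $-bU'+(\Lambda+d_i)U=H_i$ for $x<\ell$ and vanishes for $x\ge\ell$. It is nonincreasing in $x$, and nondecreasing in $V$ and $\ell$. By \eqref{ramp}, $w_i\le U_i^\ell\le p_i$. Also $U_i^\infty\ge p_i^B$.

Since $b$ is nondecreasing, $Y(\tau,x+a)\ge Y(\tau,x)+a$ for $a>0$. Hence $U_i^{\ell+a}(\cdot+a)\le U_i^\ell$. So for $i\notin B$ the flux
\[
F_i(\ell)=\mu_i\int_0^\infty\bar J_i(z)U_i^\ell(\ell-z)\,dz
\]
is continuous and nonincreasing, with $F_i(\ell_*)\ge c_*$ and $F_i\le\mu_ip_i\int_0^\infty\bar J_i<\infty$. Let $\ell_i$ be the root of $F_i(\ell)=\ep\ell$ for $i\notin B$, and let $\ell_i=\infty$ for $i\in B$.

The monotone iteration of Lemma \ref{l:ex} now gives a nonincreasing $U$ with
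\[
d_i(J_i*U_i-U_i)+bU_i'+f_i(U)=0\quad\text{for }x<\ell_i,
\]
and with flux $\ep\ell_i\in[c_*,C_*]$ for $i\notin B$, where $C_*$ does not depend on $\ep$. Because $b\ge c_*$, these functions are uniformly Lipschitz. Step 3 of that lemma therefore applies, with dominated convergence in the integrals, and yields the terrace.

For any semi-wave, the equation shows that $\Phi'$ has limits at $\pm\infty$, and these must be $0$. For $y<\ell_i$, the function $z_i=-\Phi_i'$ satisfies
\[
cz_i'+d_i(J_i*z_i-z_i)+\sum_j\partial_jf_i(\Phi)z_j=0\quad\text{a.e.}
\]
If $z_i(y_0)=0$, Gronwall's inequality gives $z_i=0$ on $[y_0,\ell_i)$, and then $J_i*z_i=0$ there. As $J_i(0)>0$, the zero set extends to the left by a fixed amount, and by iteration $z_i\equiv0$. At a finite front, $cz_i(\ell_i-)\ge d_i(J_i*\Phi_i)(\ell_i)>0$. This proves (b), and (c) follows as before.
\end{proof}

\begin{lemma}\label{l:nloc}
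Let $u$ be a spreading solution of {\bf(Q)}. Then $\limsup_{t\to\infty}\sup_xu_i\le p_i$ for all $i$, and $s_i(t)/t\to\infty$ for $i\in B_0$. For each $\ep>0$ there is $R_0$ such that, for any $R,\Gamma>0$ and all large $t$,
\[
u\ge p-\ep\mathbf1\ \text{ on }[R_0,R],\qquad u\ge p^{B_0}-\ep\mathbf1\ \text{ on }[R_0,\Gamma t].
\]
\end{lemma}

\begin{proof}
The upper bound follows by comparison with the ODE.

The operator $\varphi\mapsto d_i\int_{-l}^lJ_i(\cdot-y)\varphi(y)\,dy-d_i\varphi$ has a positive continuous eigenfunction on $[-l,l]$, whose eigenvalue tends to $0$ as $l\to\infty$ \cite[Section 3]{CDLL}. We use its translates as in Lemma \ref{l:loc}, one component at a time. This gives $\delta_1\in(0,\delta_0]$ such that, for every $R$, $u\ge\delta_1\mathbf1$ on $[0,R]$ for large $t$.

Let $i\in B_0$ and $\Gamma>0$. Choose $L$ with $\Gamma_i(L)\ge\Gamma+1$, then $R$ with $d_i\bar J_i(R)\le1/L$, and then $X>R$ with $\mu_i\delta_1\int_L^X\bar J_i>\Gamma$. By \eqref{ramp}, $\delta_1\psi(x-\Gamma t-X)$ is a subsolution for $x\ge R$ of the one-species problem {\bf(Q)} for species $i$, with strict front inequality. The function $u_i$ is a supersolution of that problem. Apply Lemma \ref{l:cp} from a time after which $u_i\ge\delta_1$ on $[0,X+1]$. As $\Gamma$ is arbitrary, we conclude that for every $\Gamma$, $u_i\ge\delta_1$ on $[0,\Gamma t]$ for large $t$. In particular $s_i(t)/t\to\infty$.

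Call a vector $a\ge0$ supported in $B_0$ \emph{good} if the last assertion of the lemma holds with $a$ in place of $p^{B_0}$. We have shown that $\delta_1\mathbf1_{B_0}$ is good. For $i\in B_0$, integrate
\[
\partial_tu_i+(\Lambda+d_i)u_i\ge d_i\int_0^\infty J_i(x-y)u_i(y,t)\,dy+h_i(u)
\]
over $[t/2,t]$. If $a$ is good, use this fact with $3\Gamma$ in place of $\Gamma$, and enlarge $R_0$ to make the tail of $J_i$ small. We find that the vector with components $a_i+f_i(a)/(\Lambda+d_i)$, $i\in B_0$, is also good. This map preserves order, and its iterates from $\delta_1\mathbf1_{B_0}$ increase to $p^{B_0}$. So $p^{B_0}$ is good. The same iteration with $I$ and $[R_0,R]$ gives the other bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
By the two lemmas, it remains to fix a terrace over $B_0\ne I$ and to find the speeds for $i\notin B_0$.

{\bf Step 1:} Barriers on the line. For one semi-wave, let $q$ be a small constant and $W=\Phi_q^\pm(x-\xi(t))$ with $\xi'=c\pm Kq$. Formula \eqref{N} holds with $b_i=\xi'$ and with $J_i*\Theta_i-\Theta_i$ in place of $\Theta_i''$. This term tends to $0$ at $\pm\infty$ and vanishes for $i\in Z$. So the proof of Lemma \ref{l:bar} gives $\pm\cN_i[W]\ge q/2$. The flux of $W_i$ at a finite front is $c+O(q)$. After enlarging $K$, we also have $\pm(\xi'-\text{flux})\ge q$.

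Take $Kq<\kappa_n$, and define $W^\pm$ on $\R$ by \eqref{glue} with
\[
\xi_k^\pm=(\kappa_k\pm Kq)t+(n+1-k)X,\qquad t\ge0 .
\]
All gaps are at least $X$. As $X\to\infty$, the difference $W^\pm-W^k$ and its time derivative tend to $0$ uniformly within distance $X/4$ of the zone where $W^k$ is used. The $J_i$ are integrable, and so are the $\bar J_i$ with $i\notin B_0$. Hence, for large $X$, we have $\pm\cN_i[W^\pm]\ge q/3$, and the front inequalities hold with margin $q/2$.

{\bf Step 2:} The upper bound. For $x\ge0$, the diffusion term of {\bf(Q)} applied to $W_i^+$ is at most
\[
d_i\int_0^\infty J_i(x-y)\big(W_i^+(y)-W_i^+(x)\big)\,dy .
\]
Since $W^+$ is constant on $(-\infty,X/2]$, this differs from the term on the whole line by $O(\bar J_i(X/2))$. The flux in {\bf(Q)} is no larger than that on the line. So $W^+$ is a supersolution of {\bf(Q)} for large $X$. Starting as in Step 3 of the proof of Theorem \ref{t1}, we obtain $\limsup s_i(t)/t\le c_i+Kq$.

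{\bf Step 3:} The lower bound. There is $\ep>0$, depending on $q$ but not on $X$, such that $W^-\le p-\ep\mathbf1$ and $\ep\le q\phi_i^{B_0}/2$ for $i\in B_0$. Take $R_0$ from Lemma \ref{l:nloc}, then $R$ large, and then $X$ large. Put $\beta(t)=(\kappa_1+1)t+(n+1)X$. Let $\underline W$ equal $W^-$ on $[R_0,\beta(t)+R]$ and $0$ elsewhere.

On $D_t=[R,\beta(t)]$, this truncation changes the diffusion term by $O(\bar J_i(R-R_0))$. It changes the fluxes by an amount that tends to $0$ as $X\to\infty$. Since $\vartheta_i\le1$, $\underline W$ is a subsolution of {\bf(Q)} in $D_t$, with strict front inequalities.

For $x\ge\beta(t)$, the components of $W^-$ outside $B_0$ vanish, and those in $B_0$ are at most $p_i^{B_0}-\ep$. By Lemma \ref{l:nloc}, for large $t_1$ the inequality $\underline W(x,t)\le u(x,t+t_1)$ holds at $t=0$, and it holds outside the interior of $D_t$ for all $t\ge0$. For such $t_1$ the initial fronts are strictly ordered, and the fronts $s_i(t+t_1)$ with $i\in B_0$ lie to the right of $D_t$. Lemma \ref{l:cp} gives $\liminf s_i(t)/t\ge c_i-Kq$. Letting $q\to0$ completes the proof.
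\end{proof}

\section{Appendix}

\subsection{The comparison principle}

Let $\cD_i$ be $d_i\Delta$, the diffusion operator in {\bf(Q)}, or $v\mapsto d_i(J_i*v-v)$. Let $\mathcal F_i$ be the corresponding flux, and put $\cN_i[v]=\partial_tv_i-\cD_iv_i-f_i(v)$. Let $D_t$, $t\ge t_0$, be compact intervals that vary continuously. An end point at the center of symmetry in {\bf(P)}, or at the fixed end in {\bf(Q)}, counts as an interior point.

\begin{lemma}\label{l:cp}
Let $\underline v,\bar v$ take values in $[0,M]$ and vanish beyond their fronts $\underline s_i,\bar s_i$. Let them be continuous in $D_t$ and have the regularity of solutions behind these fronts. Suppose that
\[
\cN_i[\underline v]\le0\ \text{ in }D_t\cap\{r<\underline s_i\},\qquad\cN_i[\bar v]\ge0\ \text{ in }D_t\cap\{r<\bar s_i\}.
\]
Suppose that $\underline v\le\bar v$ in $D_{t_0}$ and at the end points of $D_t$, and in the nonlocal cases also outside $D_t$. For each $i$, assume that one of the following holds for all $t$:
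\begin{itemize}
\item[(a)] $\underline v_i=0$ in $D_t$, or $\bar s_i(t)$ lies to the right of $D_t$;
\item[(b)] $\underline s_i(t_0)<\bar s_i(t_0)$, $\underline s_i(t)$ is interior to $D_t$, and $\underline s_i'\le\mathcal F_i[\underline v]$, $\bar s_i'\ge\mathcal F_i[\bar v]$, with one of these two inequalities strict.
\end{itemize}
Then $\underline v\le\bar v$ in $D_t$, and $\underline s_i<\bar s_i$ in case {\rm(b)}.
\end{lemma}

\begin{proof}
Suppose that $\underline s_i\le\bar s_i$ on $[t_0,t_1]$ for all $i$ of type (b), and put $z=\underline v-\bar v$. Assume that the maximum of $e^{-Lt}z_i$ over all $i$, $t\in[t_0,t_1]$ and $r\in D_t$ is positive. It is attained at an interior point, at a time $t>t_0$, behind both $i$-th fronts. At this point $\partial_tz_i\ge Lz_i$, $\cD_iz_i\le0$, and $z_j\le z_i$ for all $j$. By {\bf(F1)},
\[
Lz_i\le f_i(\underline v)-f_i(\bar v)\le Cz_i ,
\]
which is false for large $L$. So $\underline v\le\bar v$ up to time $t_1$.

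If $t_1$ were the first time at which two fronts of type (b) meet, we would have $\mathcal F_i[\underline v]\le\mathcal F_i[\bar v]$ at that time. This gives $\underline s_i'(t_1)<\bar s_i'(t_1)$, which is impossible at a first meeting.
\end{proof}

When $\underline v$ has compact support and no window is specified, we take $D_t=[0,1+\max_i\underline s_i(t)]$.

\subsection{Proof of Corollary \ref{c1}}

The argument covers both kinds of diffusion. The semi-waves that define $\sigma_i$ and $\gamma_i$ exist by Lemmas \ref{l:ex} and \ref{l:nex}, applied to species $i$ alone and to $B=\{j\}$.

\smallskip
{\bf Step 1:} Comparison of speeds. Let $\Phi$ go from $p^T$ to $p^S$ with speed $c$. Let $\tilde\Phi$ go from $p^T$ to $p^{\tilde S}$ with speed $\tilde c$, where $\tilde S=S$ or $\tilde S=\emptyset$. We show that $\tilde c\le c$.

For small $q$, choose $R$ larger than the finite fronts of $\tilde\Phi$ such that $\Phi_q^+\ge p^T$ on $(-\infty,-R]$ and $\tilde\Phi\le p^S+q\phi^S$ on $[R,\infty)$. The function
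\[
W=\Phi_q^+\big(x-2R-(c+Kq)t\big)
\]
is a supersolution on the line, and $W\ge p^S+q\phi^S$ everywhere. So $W\ge\tilde\Phi(x-\tilde ct)$ at $t=0$ and outside $(-R,\tilde ct+R)$. Lemma \ref{l:cp} orders the fronts of $T\setminus S$, which gives $\tilde c\le c+Kq$. Now let $q\to0$.

It follows that $\sigma_i$ and $\gamma_i$ are unique. It also follows that any semi-wave from $p$ to $0$ has speed at most $\min\{\gamma_1,\gamma_2\}$.

\smallskip
{\bf Step 2:} A partner increases the speed. Let $\Phi$ be a semi-wave with $\Phi(-\infty)=p$ and speed $c$, in which species $i$ has a finite front. We show that $c>\sigma_i$.

Let $P$ be the profile of species $i$ alone, and place the fronts of $P$ and $\Phi_i$ at $0$. Suppose that $c\le\sigma_i$. For the one-species wave equation with speed $c$, $P$ is a subsolution and $\Phi_i$ is a supersolution. Strict cooperation gives $\Phi_i(-\infty)>P(-\infty)$, so $P(\cdot+\tau)\le\Phi_i$ for large $\tau$.

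Whenever this inequality holds with $\tau\ge0$, it is strict on $(-\infty,0)$. In the local case this is the strong maximum principle. In the nonlocal case, at a zero $y<-\tau$ of the difference $z$ we get $(J_i*z)(y)\le0$. The zero set is then open and closed in $(-\infty,-\tau)$, hence empty, since $z(-\infty)>0$.

We can therefore decrease $\tau$ to $0$ and obtain $P<\Phi_i$ on $(-\infty,0)$. The flux of $\Phi_i$ is then larger than that of $P$, by Hopf's lemma in the local case and directly in the nonlocal case. This means $c>\sigma_i$, a contradiction. In particular $\gamma_i>\sigma_i$.

\smallskip
{\bf Step 3:} The terrace. In case (i), the semi-waves with speeds $\sigma_1$ and $\gamma_2$ form a terrace with $S_1=\{1\}$, so Theorems \ref{t1} and \ref{t3} give the speeds. Case (ii) is symmetric. By Step 1, a terrace over $\emptyset$ with two semi-waves can exist only in case (i) or (ii). In case (iii) the terrace is therefore a single semi-wave from $p$ to $0$. Steps 1 and 2 bound its speed, and Theorem \ref{t2} gives the convergence of $s_1-s_2$ for {\bf(P)}. Finally, if $B_0=\{1\}$, a terrace over $B_0$ is a single semi-wave of speed $\gamma_2$, and Theorem \ref{t3} applies. \qed

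\end{document}
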